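# Path reweighting beyond small systems and short times: polynomial weights for non-equilibrium response with guaranteed error bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

How many trajectories of one material are needed to predict the non-equilibrium response of another? Must this number grow with the size of the system and the duration of the process? With the exact ratio of path probabilities it typically grows exponentially with both, and the a priori uncertainty estimate of Huang et al. [1] is exact only for quadratic potentials. In this article, we replace the exponential weight by a signed polynomial in the same path integrals, and we prove error bounds for anharmonic systems. For overdamped Langevin dynamics with analytic short-range forces and a bounded bias force of any strength, a single weight predicts every bounded local observable to accuracy $\epsilon$ from $\epsilon^{-C}$ trajectories. The exponent $C$ is independent of the number of particles, with no convexity assumption. For contracting systems it is also independent of the duration. For collective observables and at low temperature, a simpler weight reduces the cost from $e^K$ to $K^p$, where $K$ measures the total bias and $p$ depends on the accuracy. The exponent $p$ is optimal in the worst case. The results are applied to a pulled quartic chain and to anharmonic and frustrated lattices.

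## 1. Introduction

Trajectories of a reference system or process $\tilde S$ contain information about other systems $S$. For Langevin dynamics the two path distributions have an explicit ratio, given by Girsanov's theorem. This ratio has been used to accelerate rare events [2,3] and to build kinetic models from biased simulations [4]. Huang et al. [1] applied it to the mechanics of materials, where $S$ may differ from $\tilde S$ in both its potential and its loading. They also estimated the variance of the ratio before any simulation of $S$, by expanding the potentials to second order about a reference path.

Two limitations remain. First, the estimate is not a bound. In the glassy examples of [1], the measured standard deviation exceeds it by factors between 1.1 and 25. Second, the sample size required by importance sampling is, under broad conditions, exponential in the relative entropy [5]. This entropy is typically proportional to the number of particles, the duration and the inverse temperature. Rigorous analyses of path weights confirm the exponential growth [6], and a recent survey of remedies is given in [7]. Marginal Girsanov reweighting [8] lowers the variance by learning the ratio of end-point densities with a neural network. Spatial localization gives dimension-free errors for particle filters under strong mixing assumptions [9], but those methods propagate and resample the target dynamics. We know of no reweighting of recorded trajectories with a proven cost that is polynomial in the accuracy and independent of size and duration.

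Here we construct one. The weight is a finite sum of products of Hermite polynomials, indexed by connected clusters in space and time. The main task is to prove that the response is analytic in the bias strength, uniformly in the size of the system. We do so by following trajectories into complex space, where they remain in a tube about the real configurations. Forces are evaluated only along the recorded trajectories of $\tilde S$, so the calculation remains parallel in time.

Several ingredients have precedents. Polynomial weights for higher-order response coefficients are given in [10]. The extrapolation formula in Appendix A belongs to the theory of optimal recovery [11], and conformally tapered Hermite series have been used for Gaussian mixtures [12]. Continuing a cluster series along a complex neighborhood of an interval is the method of Barvinok and of Patel and Regts [13,14], applied to quantum dynamics in [15]. Cluster expansions of Girsanov densities are known for short times or weak interactions [16]. Confinement of complex Langevin trajectories to a strip was studied in [17], and steering one trajectory onto another is the coupling by change of measure of [18]. What is new here is the weight built from these ingredients and its guarantees at arbitrary bias strength.

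Section 2 defines the weights, and Section 3 states the error bounds and their optimality. Sections 4 and 5 treat two examples, and Section 6 concludes. The proofs are in the appendices. All results are analytical.

## 2. Predicting a material/process with polynomial path weights

We choose units in which the viscosity is one, and we set $\sigma=2k_BT$. For $N$ coordinates and $0\le t\le\tau$, consider

$$dx=f_\theta(x,t)\,dt+\sqrt\sigma\,d\xi,\qquad f_\theta=\tilde f+\theta g, \tag{1}$$

where $\xi$ is a standard Brownian motion and the initial law does not depend on $\theta$. The values $\theta=0$ and $\theta=1$ give $\tilde S$ and $S$. In the notation of [1], $\tilde f=-\nabla\tilde V$ and $g=\nabla V_{bias}$, although the forces need not be gradients. They are locally Lipschitz in $x$ and piecewise continuous in $t$.

We write $X$ for a trajectory of $\tilde S$. Brackets $\langle\cdot\rangle$ and norms $\|\cdot\|_q$ without further indication refer to $\tilde S$. For an observable $\mathcal O$, let $F(\theta)=\langle\mathcal O\rangle_\theta$ be its average under Eq. (1). We assume that solutions do not explode for $\theta$ in an open interval containing $[0,1]$. We also assume that $\langle\mathcal O^2\rangle_\theta$ and each moment of the variable $Q$ below are bounded for $\theta$ near zero. Both assumptions hold in all the applications.

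Girsanov's theorem gives $F(\theta)=\langle\mathcal O\,\mathcal P_\theta\rangle$, with

$$\mathcal P_\theta=e^{\theta M-\theta^2Q/2},\qquad M=\frac1{\sqrt\sigma}\int_0^\tau g\cdot d\xi,\qquad Q=\frac1\sigma\int_0^\tau|g|^2dt. \tag{2}$$

The weight of [1] is $\mathcal P_1$. By Jensen's inequality,

$$\langle\mathcal P_1^2\rangle=\langle\mathcal P_1\rangle_S\ge e^{\langle Q\rangle_S/2}, \tag{3}$$

which is the exponential growth to be avoided.

### 2.1 The global weight

Expand $\mathcal P_\theta=\sum_j\theta^j\mathcal H_j(M,Q)$. The coefficients are Hermite polynomials, with $\mathcal H_0=1$, $\mathcal H_1=M$ and $j\mathcal H_j=M\mathcal H_{j-1}-Q\mathcal H_{j-2}$. The Taylor series of $F$ may have a radius of convergence that falls below one as $N$ grows, so we taper the expansion before truncating it.

Call a map $\psi$ *admissible* if it is holomorphic and injective on the unit disc, has nonnegative Taylor coefficients, and satisfies $\psi(0)=0$ and $\psi(\rho)=1$ for some $\rho\in(0,1)$. Its image is denoted by $\Omega$. Two choices will be used.

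- The map $\psi(\zeta)=(4w/\pi)\operatorname{artanh}\zeta$ gives the strip $|\operatorname{Im}\theta|<w$, with $\rho=\tanh(\pi/4w)$.
- The map $\psi(\zeta)=-b\log[1-(1-e^{-1-1/b})\zeta]$ gives a subset of the rectangle $-b<\operatorname{Re}\theta<1+b$, $|\operatorname{Im}\theta|<2b$. Hence every complex neighborhood of $[0,1]$ contains some $\Omega$.

For an order $p\ge1$, define

$$W_p=\sum_{j=0}^pc_j\mathcal H_j(M,Q),\qquad c_0=1,\qquad c_j=\sum_{l=j}^p\big(1-\rho^{2(p+1-l)}\big)\rho^l\,[\zeta^l]\psi(\zeta)^j, \tag{4}$$

where $[\zeta^l]$ extracts a Taylor coefficient. Note that $0\le c_j\le\psi(\rho)^j=1$.

### 2.2 The local weight

Now let the coordinates be the vertices of a connected graph of degree at most $D$. Let $A$ be the set of vertices within distance $R$ of a vertex $i_0$. A *local observable* is any measurable function of

$$\{x_i(t):\ i\in A,\ \tau-\tau_0\le t\le\tau\},\qquad 0\le\tau_0\le\tau.$$

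Set $t_0=\max(0,\tau-\tau_0-1)$ and call $[t_0,\tau]$ slab $0$. If $t_0>0$, divide $[0,t_0]$ backwards into slabs $1,2,\dots$ of length $2/m$, where $m$ is the contraction rate introduced in Section 3.1. The earliest slab may be shorter.

A *cell* $v=(i,n)$ consists of a vertex and a slab. Two cells are adjacent if they have the same slab and neighboring vertices, or the same vertex and consecutive slabs. Let $M_v$ and $Q_v$ be the contributions of cell $v$ to Eq. (2).

For a multi-index $\alpha=(\alpha_v)$, put $\mathcal H_\alpha=\prod_v\mathcal H_{\alpha_v}(M_v,Q_v)$. Let $\ell_v(\alpha)$ be the smallest number of edges in a connected subgraph of cells that contains $v$ and the support of $\alpha$. With $v_0=(i_0,0)$, define

$$W_{p,L}=\sum_{|\alpha|\le p,\ \ \ell_{v_0}(\alpha)\le L}c_{|\alpha|}\,\mathcal H_\alpha. \tag{5}$$

Since $\mathcal P_\theta$ factorizes over cells, removing the restriction on $\ell_{v_0}$ recovers $W_p$.

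> **Algorithm 1: prediction of $S$ from $\tilde S$**
> 1. Choose $\psi$, $p$ and, for the local weight, $L$ from the bounds of Section 3.
> 2. Along each of $N_R$ independent trajectories of $\tilde S$, record $\mathcal O$ and the integrals $M,Q$ or $M_v,Q_v$.
> 3. Evaluate $W=W_p$ or $W=W_{p,L}$ on each trajectory.
> 4. Return $\hat{\mathcal O}=N_R^{-1}\sum_k\mathcal O^{(k)}W^{(k)}$.

## 3. Uncertainty quantification

### 3.1 Local observables

Let $\mathbb T_a=\{z\in\mathbb C^N:\ |\operatorname{Im}z_i|\le a\text{ for all }i\}$. We use two conditions on the forces.

**(L) Local analytic forces.** The functions $\tilde f_i$ and $g_i$ depend only on coordinate $i$ and its neighbors. They extend holomorphically to a neighborhood of $\mathbb T_a$. On $\mathbb T_a$ they satisfy $|g_i|\le G$, $|\partial_j\tilde f_i|\le J$ and $|\partial_jg_i|\le J$.

**(C) Contraction.** For $\theta=0$ and $\theta=1$, and for all real $x$, all $t$ and all $i$,

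$$\partial_if_{\theta,i}+\sum_{j\ne i}|\partial_jf_{\theta,i}|\le-m<0.$$

Neither condition requires the bias to be small. Condition (C) holds, for instance, when the bond potentials are convex and the on-site potentials are uniformly convex.

**Theorem 1.** *Assume (L), and assume either (C) or $\tau_0=\tau$. There are an admissible map $\psi$ and a constant $C$ with the following property. For every $\epsilon\in(0,1/2]$ there are $p,L\le C\log(1/\epsilon)$ such that*

$$\big|\langle\mathcal O\,W_{p,L}\rangle-\langle\mathcal O\rangle_S\big|\le\epsilon,\qquad\langle W_{p,L}^2\rangle\le\epsilon^{-C} \tag{6}$$

*for every local observable with $|\mathcal O|\le1$. The weight has at most $\epsilon^{-C}$ terms. The map and the constant depend only on $a,D,G,J,\sigma,R,\tau_0$ and, under (C), on $m$.*

Thus $N_R\ge\epsilon^{-C-2}$ trajectories give a root-mean-square error of at most $\sqrt2\,\epsilon$. This number never depends on $N$ or on the initial law. Under (C), with the observation window $\tau_0$ fixed, it does not depend on $\tau$ either.

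The weight is the same for all observables, so it reproduces the whole local path distribution of $S$ in total variation. Spatial averages of local observables are predicted by averaging the local estimators, with the same error bound.

The proof, in Appendix C, gives the a priori estimate

$$\big\langle(\hat{\mathcal O}-\langle\mathcal O\rangle_S)^2\big\rangle\le\big(B\rho^{p+1}+2r^{-p}e^{-\gamma L}\big)^2+\frac{(D+3)^{2L}e^{(2L+1)K_1}}{N_R}. \tag{7}$$

The positive constants $B,r,\gamma,K_1$ follow from the bounds on the forces, without simulating either system. The three contributions come from the finite order, the omitted clusters and the finite sample.

### 3.2 Collective observables and low temperatures

The exponent in Theorem 1 deteriorates as $T\to0$. For analytic observables, the global weight gives explicit control of the temperature dependence and needs no locality.

**Theorem 2.** *Suppose that $F$ extends holomorphically to $\Omega$, with $|F-F(0)|\le B$ there. Then the estimator based on $W_p$ satisfies*

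$$\big\langle(\hat{\mathcal O}-\langle\mathcal O\rangle_S)^2\big\rangle\le B^2\rho^{2p+2}+\frac{\Sigma_p}{N_R}. \tag{8}$$

*If $Q\le K$, one may take $\Sigma_p=\|\mathcal O\|_\infty^2\sum_{j=0}^pK^j/j!$. In general, with $K=\|Q\|_{2p}$, one may take*

$$\Sigma_p=\|\mathcal O\|_4^2\Big[1+\sum_{j=1}^p(128K/j)^{j/2}\Big]^2.$$

For example, take the strip with $w=1$, and let $p=5$ and $Q=K=100$. The systematic error is at most $0.08B$, and $\langle W_5^2\rangle\le8.8\times10^7$. In contrast, $\langle\mathcal P_1^2\rangle=e^{100}\approx2.7\times10^{43}$.

The analyticity hypothesis can be checked directly on the forces.

**Proposition 3.** *Let $\tilde f$ and $g$ be holomorphic near $\mathbb T_a$. Suppose that the Hermitian part of the Jacobian of $f_\theta$ is bounded above on $\mathbb T_a$, locally uniformly in $\theta\in\Omega$. Suppose also that there is a $C^1$ function $0<a(t)\le a$ such that, for $\theta\in\Omega$ and $z\in\mathbb T_{a(t)}$,*

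$$\operatorname{Im}z_i=\pm a(t)\quad\Longrightarrow\quad\pm\operatorname{Im}f_{\theta,i}(z,t)\le\dot a(t). \tag{9}$$

*Then the solution $Z^\theta$ of Eq. (1), with the same noise and initial condition as $X$, exists on $[0,\tau]$, remains in $\mathbb T_{a(t)}$ and is holomorphic in $\theta\in\Omega$. Moreover,*

$$\big|Z_i^{\psi(\zeta)}(t)-X_i(t)\big|\le\frac{4a}{\pi}\operatorname{artanh}|\zeta|. \tag{10}$$

Let $\mathcal O$ be a holomorphic function of the configuration, or a time integral of one, bounded by $B/2$ on the tube. Then $F(\theta)=\langle\mathcal O(Z^\theta)\rangle$ satisfies the hypothesis of Theorem 2. For polynomial observables, we use instead the admissible map $\zeta\mapsto\psi(\sqrt\rho\,\zeta)$, which replaces $\rho$ by $\sqrt\rho$. Equation (10) then gives

$$B\le\Big\langle\sup_{|\delta_i(t)|\le\Delta}|\mathcal O(X+\delta)-\mathcal O(X)|\Big\rangle,\qquad\Delta=\frac{4a}\pi\operatorname{artanh}\sqrt\rho, \tag{11}$$

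where $\delta$ ranges over complex paths. This average involves only $\tilde S$.

Under (L) and (C), Appendix C verifies Eq. (9) with an $\Omega$ independent of $N$, $\tau$ and $T$. Since $Q\le NG^2\tau/\sigma$, the cost for bounded analytic observables, at fixed accuracy, is polynomial in $N$, $\tau$ and $1/T$.

### 3.3 Comparison with other strategies

Could another use of the same data do better than Theorem 2? Fix $w>0$ and $\rho=\tanh(\pi/4w)$. Let $\mathcal C_K$ be the class of problems with $Q\le K$, $\|\mathcal O\|_4\le3$, and $F$ holomorphic with $|F-F(0)|\le1$ on the strip $|\operatorname{Im}\theta|<w$.

A method may use the full recorded trajectories, the bias force, the observable and the values of $M$ and $Q$. It is not given the rest of the force field, with which it could simply simulate $S$.

**Theorem 4.** *Let $p\ge1$ and $\rho^{p+1}<\epsilon<\rho^p$.*

*(a) For large $K$, the smallest $N_R$ for which some method has root-mean-square error at most $\epsilon$ throughout $\mathcal C_K$ lies between $cK^p$ and $CK^p$. The positive constants $c$ and $C$ depend only on $w$ and $\epsilon$. The weight $W_p$ attains the upper bound.*

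*(b) There is $\epsilon_0(w)>0$ such that, for large $K$, any method that returns a convex combination of the recorded values of $\mathcal O$ needs $N_R\ge e^{K/8}/4$ to have error below $\epsilon_0$ throughout $\mathcal C_K$.*

Part (b) covers the self-normalized algorithm of [1] and every other normalized nonnegative weight. In particular, it covers the exact marginal ratio that the method of [8] aims to learn. Negative weights are therefore necessary in this class.

## 4. Example 1: Pulling a quartic mass-spring chain

### 4.1 Model description

Consider the chain of [1], with $N$ particles, $N+1$ springs, $x_0=0$ and $x_{N+1}=\lambda(t)$. After rescaling, each spring has the potential $\phi(e)=e^2/2+e^4/4$. The reference process is equilibrium with $\lambda=0$. The target starts from the same equilibrium and follows a protocol with $\lambda(0)=0$ and $\int_0^\tau|\dot\lambda|\,dt\le\nu$. The only nonzero bias force is

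$$g_N=\phi'(\lambda-x_N)-\phi'(-x_N).$$

It is unbounded, so we use Theorem 2.

### 4.2 Results

Appendix E verifies Eq. (9), with $a(t)=1/2$, for all $\theta=s+\mathrm ib$ such that

$$8\nu^2s(s-1)\le1,\qquad4\nu(4+7\nu^2)|b|\le3. \tag{12}$$

For every amplitude $\nu$, this is a neighborhood of $[0,1]$ that depends on nothing else.

**Corollary 5.** *Let $k_BT\le1$ and $\epsilon\le1/2$. The mean end displacement, the mean external force and the mean work at time $\tau$ are each predicted with root-mean-square error at most $\epsilon$ from*

$$N_R=C(\nu,\epsilon)\Big(1+\frac{\tau}{k_BT}\Big)^p,\qquad p\le C(\nu)\log(1/\epsilon), \tag{13}$$

*equilibrium trajectories, for any $N$.*

For comparison, let $\lambda=v_pt$ with $v_p>0$, and let $d=\langle x_N(\tau)\rangle_S$. At fixed $N$ and $\tau$, $d$ tends to the positive noiseless displacement as $T\to0$. An equilibrium trajectory has $x_N(\tau)\ge d/2$ with probability at most $e^{-d^2/8k_BT}$ (Appendix E). Hence any normalized nonnegative weight needs a sample size exponential in $1/T$ even to recover half of $d$.

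## 5. Example 2: Anharmonic and frustrated lattices

### 5.1 Changing the material and the load

On any graph of degree at most $D$, take

$$\tilde V=\frac{k_0}2\sum_ix_i^2+\frac k2\sum_{i\sim j}(x_i-x_j)^2,\qquad V=\tilde V+\kappa\sum_{i\sim j}\log\cosh(x_i-x_j)-\sum_i\lambda_i(t)x_i.$$

Here $k_0>0$, $k\ge0$, $\kappa\ge0$ and $|\lambda_i|\le\Lambda$. On the strip $|\operatorname{Im}z|\le\pi/4$ we have $|\tanh z|\le1$ and $|\operatorname{sech}^2z|\le2$. Thus (L) holds with $a=\pi/8$ and $G=D\kappa+\Lambda$, and (C) holds with $m=k_0$.

For any $\kappa$ and $\Lambda$, Theorem 1 predicts the local statistics of the driven anharmonic solid from the unloaded harmonic one. The cost is independent of both $N$ and $\tau$.

### 5.2 From Brownian particles to a frustrated system

Take $\tilde V=0$ and $V=-\sum_{i\sim j}\kappa_{ij}\cos(x_i-x_j)$, with bounded couplings of either sign. This energy is not convex and includes rotor spin glasses. Condition (L) holds, so Theorem 1 applies with $\tau_0=\tau$.

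The overlap $N^{-1}\sum_i\mathbf 1\{|x_i(\tau)-x_i(0)|<d\}$ is a standard measure of caging and an average of bounded local observables. At any fixed time and positive temperature, it is therefore predicted to accuracy $\epsilon$ from $\epsilon^{-C}$ realizations of free Brownian particles, with $C$ independent of $N$.

## 6. Conclusions

The exponential cost of path reweighting can be avoided for a broad class of anharmonic systems, using the same recorded trajectories and force evaluations. For local observables the cost becomes polynomial in the accuracy and independent of the system size. Under contraction it is also independent of the duration. For analytic observables the cost is polynomial in the total bias, with an exponent that is optimal in the worst case. In both cases a proven bound on the prediction error is available before any data are collected.

The exponents can be large, especially when a strong bias makes $\rho$ close to one. For small $Q$, the exponential weight remains adequate. We have not tested the new weights numerically, and the analysis is in continuous time. Our analyticity results do not cover Hertzian or truncated Lennard-Jones particles, or the change from harmonic to quartic springs. These cases remain open.

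## Appendix A. Extrapolation and moments of the weights

**Lemma A1.** *If $F$ is holomorphic on $\Omega$, with $|F-F(0)|\le B$ and Taylor coefficients $F_j$ at zero, then $|F(1)-\sum_{j\le p}c_jF_j|\le B\rho^{p+1}$.*

*Proof.* Write $U(\zeta)=F(\psi(\zeta))-F_0=\sum_{l\ge1}U_l\zeta^l$, so that $U_l=\sum_{j=1}^lF_j[\zeta^l]\psi^j$. By Eq. (4),

$$F(1)-\sum_{j\le p}c_jF_j=\sum_{l\le p}\rho^{2p+2-l}U_l+\sum_{l>p}\rho^lU_l=\rho^{p+1}\sum_l\rho^{|l-p-1|}U_l.$$

For $s<1$, the sum $\sum_l\rho^{|l-p-1|}U_ls^l$ is the average of $e^{-\mathrm i(p+1)\vartheta}U(se^{\mathrm i\vartheta})$ against the Poisson kernel $\sum_{n\in\mathbb Z}\rho^{|n|}e^{\mathrm in\vartheta}$. This kernel is positive with mean one, so the sum has modulus at most $B$. Let $s\to1$. ∎

**Lemma A2.** *If $Q_v\le K_1$ for every cell, then any finite sum with real coefficients satisfies*

$$\Big\langle\Big(\sum_\alpha b_\alpha\mathcal H_\alpha\Big)^2\Big\rangle\le\sum_\alpha b_\alpha^2\,\frac{K_1^{|\alpha|}}{\alpha!}.$$

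*The same holds when the whole system is treated as one cell.*

*Proof.* Put $M_v'=M_v+\sqrt{K_1-Q_v}\,\chi_v$, where the $\chi_v$ are standard normal variables independent of each other and of the trajectory. Conditioning on the trajectory gives

$$\Big\langle e^{\sum_v(s_vM_v'-s_v^2K_1/2)}\,\Big|\,X\Big\rangle=e^{\sum_v(s_vM_v-s_v^2Q_v/2)}.$$

The martingales of different cells are orthogonal and have bounded quadratic variation, so the right side has mean one. Hence the $M_v'$ are independent centered Gaussians of variance $K_1$.

Comparing Taylor coefficients shows that $\mathcal H_\alpha$ is the conditional mean of $\prod_v\mathcal H_{\alpha_v}(M_v',K_1)$. These Gaussian Hermite polynomials are orthogonal, with squared norms $K_1^{|\alpha|}/\alpha!$. Conditional expectation does not increase the $L^2$ norm, which proves the claim. ∎

*Proof of Theorem 2.* We use the Burkholder–Davis–Gundy inequality for continuous martingales in the form $\|M\|_q\le2\sqrt q\,\|Q^{1/2}\|_q$ for $q\ge2$ [19]. Apply it with $q=4j$, together with Hölder's inequality, to each monomial of $\mathcal H_j$. For $1\le j\le p$ and $K=\|Q\|_{2p}$, this gives

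$$\|\mathcal H_j\|_4\le K^{j/2}\,[u^j]\,e^{4\sqrt j\,u+u^2/2}\le\big(4e^{33/32}\sqrt{K/j}\big)^j\le(128K/j)^{j/2}. \tag{A1}$$

The second inequality bounds the coefficient by evaluating the series at $u=\sqrt j/4$.

Next, $\partial_\theta^k\mathcal P_\theta=k!\,\mathcal H_k(M-\theta Q,Q)\,\mathcal P_\theta$. Under the law with parameter $\theta$, the variable $M-\theta Q$ is the terminal value of a martingale with quadratic variation $Q$. By Eq. (A1) under that law and the standing moment assumptions, $\langle|\mathcal O\,\partial_\theta^k\mathcal P_\theta|\rangle$ is bounded near $\theta=0$. Taylor's formula with integral remainder therefore gives $F_j=\langle\mathcal O\mathcal H_j\rangle$.

Lemma A1 now bounds the systematic error. The variance is at most $\langle\mathcal O^2W_p^2\rangle/N_R$. Since $0\le c_j\le1$, Lemma A2 gives the first value of $\Sigma_p$. The Cauchy–Schwarz inequality and Eq. (A1) give the second. ∎

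## Appendix B. Complex trajectories

*Proof of Proposition 3.* Subtracting $\sqrt\sigma\,\xi$ turns Eq. (1) into an ordinary differential equation, which has a local solution $Z$. Let $\Pi Z$ be obtained by clipping each imaginary part to $[-a(t),a(t)]$, and set $e(t)=|Z-\Pi Z|_\infty$.

The noise is real, so $\operatorname{Im}Z_i$ has derivative $\operatorname{Im}f_{\theta,i}(Z,t)$. Apply Eq. (9) at $\Pi Z$ to each coordinate that attains $e(t)$ and lies on or outside a face. Local Lipschitz continuity gives $D^+e\le Ce$, where $D^+$ is the upper right derivative. Since $e(0)=0$, the solution stays in the tube.

The tube is convex, so the bound on the Jacobian is a one-sided Lipschitz bound. At $\theta=0$ it prevents explosion of $X$. For general $\theta$ it gives

$$\tfrac12\tfrac d{dt}|Z-X|^2\le C|Z-X|^2+|\theta|\,|g(X,t)|\,|Z-X|.$$

Thus $Z$ exists on $[0,\tau]$. Holomorphy in $\theta$ is the standard dependence of an ordinary differential equation on a holomorphic parameter.

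Finally, $\zeta\mapsto\tanh[\pi(Z_i^{\psi(\zeta)}-X_i)/4a]$ maps the unit disc into itself and vanishes at zero. Schwarz's lemma and the inequality $|\operatorname{artanh}z|\le\operatorname{artanh}|z|$ give Eq. (10). ∎

## Appendix C. Error bound for the local weight

We prove Theorem 1, taking $G,J>0$ without loss of generality. Unless stated otherwise, constants depend only on the parameters listed in the theorem.

### Step 1. An invariant tube

For $\theta=s+\mathrm ib$ and $z=x+\mathrm iy$,

$$\operatorname{Im}f_{\theta,i}(z)=\int_0^1\sum_j\operatorname{Re}\partial_jf_{s,i}(x+\mathrm iqy)\,y_j\,dq+b\operatorname{Re}g_i(z). \tag{C1}$$

Suppose that $\operatorname{Re}\partial_if_{s,i}+\sum_{j\ne i}|\operatorname{Re}\partial_jf_{s,i}|\le\mu$ on the tube. Then, on a face, $\pm\operatorname{Im}f_{\theta,i}\le\mu a(t)+|b|G$.

Assume (C). Its left side is convex in $\theta$, so the inequality holds for all $\theta\in[0,1]$. Cauchy's estimate bounds the second derivatives of $\tilde f_i$ and $g_i$ by $2J/a$ on $\mathbb T_{a/2}$. We may therefore take $\mu=-m/2$ on a thinner tube $\mathbb T_{a'}$, for $s$ in a fixed open interval containing $[0,1]$. Equation (9) then holds with $a(t)=a'$ and $|b|\le ma'/2G$.

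Without (C), take $\mu=3(D+1)J$ for $s\in[-1,2]$. Equation (9) holds with $a(t)=ae^{2\mu(t-\tau)}$ and $|b|\le\mu ae^{-2\mu\tau}/G$. In this case $\tau=\tau_0$ is an allowed parameter.

In either case, choose $\Omega$ inside the resulting rectangle and inside $|\theta|\le3$. Proposition 3 applies.

### Step 2. Analyticity for measurable observables

Let $Z=Z^\theta$ up to time $t_0$, and write $\delta=Z-X$. For $t\ge t_0$, prescribe

$$\delta_i(t)=\max(0,1+t_0-t)\,\delta_i(t_0),\qquad i\in A, \tag{C2}$$

while the other coordinates continue to follow Eq. (1). The prescribed coordinates stay in the tube, because $a(t)$ is nondecreasing. The argument of Appendix B keeps the others there as well.

By construction, $Z_i=X_i$ for $i\in A$ throughout the observation window. This also holds when $t_0=0$, since then $\delta(t_0)=0$. Hence $\mathcal O(Z)=\mathcal O(X)$.

For $i\in A$ and $t\ge t_0$, set

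$$u_i=\frac{f_{\theta,i}(Z)-\tilde f_i(X)-\dot\delta_i}{\sqrt\sigma},\qquad\mathcal E_t=\exp\sum_{i\in A}\Big(\int_{t_0}^tu_i\,d\xi_i-\frac12\int_{t_0}^tu_i^2\,ds\Big),$$

and let $u_i=0$ otherwise. Then $dZ=f_\theta(Z)\,dt+\sqrt\sigma\,(d\xi-u\,dt)$.

By (L) and Gronwall's inequality, $u$ has a deterministic bound that is uniform in $\theta\in\Omega$, though it may depend on $\tau$. For real $\theta$, Girsanov's theorem gives

$$F(\theta)=\langle\mathcal O(X)\,\mathcal E_\tau\rangle. \tag{C3}$$

The right side is holomorphic on $\Omega$. Indeed, $u$ is holomorphic and bounded, so the expansion of $\mathcal E_\tau$ in iterated Itô integrals has holomorphic terms and converges in $L^2$, uniformly in $\theta$.

By Eqs. (C1) and (C2), $|\operatorname{Im}u_i|\le C$, now with no dependence on $N$ and none on $\tau$ except through $\tau_0$. The modulus $|\mathcal E_\tau|$ is the stochastic exponential of $\operatorname{Re}u$ multiplied by $\exp(\frac12\int|\operatorname{Im}u|^2dt)$. Therefore

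$$|F(\theta)|\le\exp\big[C^2|A|(\tau_0+1)/2\big],\qquad|A|\le(D+1)^R.$$

Let $B$ be twice this bound. Since $Q$ is bounded, $F_j=\langle\mathcal O\mathcal H_j\rangle$, and Lemma A1 yields

$$|\langle\mathcal OW_p\rangle-\langle\mathcal O\rangle_S|\le B\rho^{p+1}. \tag{C4}$$

### Step 3. Decay of large clusters

Give each cell its own coupling $\theta_v$. For fixed $N$ and $\tau$, the construction of Step 2 applies on a small polydisc of couplings, by the estimate of Step 1 that does not use (C). Comparing Taylor coefficients in the two representations (2) and (C3) of the response gives

$$\langle\mathcal O\mathcal H_\alpha\rangle=\langle\mathcal O\,\mathcal E_{\tau,\alpha}\rangle. \tag{C5}$$

From now on, $\delta$, $u$ and $\mathcal E$ denote Taylor polynomials in $(\theta_v)$, with terms of degree above $p$ discarded. For such a polynomial, define

$$|U|_v=\sum_\alpha|U_\alpha|\,r^{|\alpha|}e^{\gamma\ell_v(\alpha)}.$$

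Here $0<\gamma\le1/4$ and $0<r\le1$ will be chosen independently of $p$. The union of two connected subgraphs containing $v$ is connected. Consequently,

$$|UU'|_v\le|U|_v|U'|_v,\qquad|U|_v\le e^\gamma|U|_{v'}\ \text{ for adjacent }v,v',\qquad|\theta_v|_v=r.$$

In a cell $v=(i,n)$, a coordinate that is not prescribed obeys

$$\dot\delta_i=\sum_j\partial_j\tilde f_i(X)\,\delta_j+\mathcal N_i. \tag{C6}$$

The term $\mathcal N_i$ consists of $\theta_vg_i(X+\delta)$ and the nonlinear Taylor terms of $\tilde f_i(X+\delta)$.

By Cauchy's estimate, the Taylor coefficients of order $k\ge1$ of $\tilde f_i$ are at most $(D+1)Ja^{1-k}$. Those of order $k\ge0$ of $g_i$ are at most $Ga^{-k}$. Put $y=\max_j|\delta_j|_{(j,n)}$. Summing over multi-indices in at most $D+1$ variables gives, when $y\le a/4$,

$$|\mathcal N_i|_v\le C_1(y^2+r),\qquad C_1=2^{D+5}\big[(D+1)J/a+G\big]. \tag{C7}$$

*Times before $t_0$.* These occur only under (C). Choose $\gamma$ so that $(e^\gamma-1)DJ\le m/4$. Evaluating Eq. (C6) at an index attaining the maximum $y$ gives

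$$D^+y\le-\tfrac34my+C_1(y^2+r)\le-\tfrac12my+C_1r,$$

as long as $y\le\min(a/4,\,m/4C_1)$. Take $r$ small enough that $Y=8C_1r/m$ is below this threshold.

If $y\le Y$ at the start of a slab, then $y\le Y$ throughout it. At the end of a complete slab, $y\le(e^{-1}+1/4)Y$. Passing to the norms of the next slab multiplies $y$ by at most $e^{1/4}$, and $e^{1/4}(e^{-1}+1/4)<1$. The earliest slab starts with $y=0$ and ends with $y\le Y/4$.

By induction, $\max_i|\delta_i(t_0)|_{(i,0)}\le Y$, however many slabs there are. If $t_0=0$, we take $Y=0$ and $\gamma=1/4$.

*Times after $t_0$.* Let $U^*(t)$ be the polynomial with coefficients $\sup_{t_0\le s\le t}|U_\alpha(s)|$. The Cauchy estimates are uniform in $X$ and $t$, so Eq. (C7) also holds for starred quantities. With $\bar y=\max_i|\delta_i^*|_{(i,0)}$, Eqs. (C2) and (C6) give

$$\bar y(t)\le Y+\int_{t_0}^t\big[2(D+1)J\bar y+C_1(\bar y^2+r)\big]\,ds$$

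while $\bar y\le a/4$. The interval has length at most $\tau_0+1$. For small $r$, Gronwall's inequality and continuity give $\bar y(\tau)\le Cr$.

The numerator of $u_i$ is the right side of Eq. (C6) minus the prescribed derivative $\dot\delta_i$, and $(i,0)$ is within distance $R$ of $v_0$. Hence $|u_i^*|_{v_0}\le C_2r$ for $i\in A$, on every trajectory.

Now $\mathcal E_t=1+\sum_{i\in A}\int_{t_0}^t\mathcal Eu_i\,d\xi_i$. Apply to each coefficient the $L^1$ Burkholder–Davis–Gundy inequality,

$$\Big\langle\sup_t\Big|\int_{t_0}^tk\,d\xi_i\Big|\Big\rangle\le C\Big\langle\Big(\int_{t_0}^\tau k^2\,ds\Big)^{1/2}\Big\rangle.$$

Summing with the weights of the norm gives

$$\langle|\mathcal E^*|_{v_0}\rangle\le1+C\sqrt{\tau_0+1}\sum_{i\in A}\langle|\mathcal E^*|_{v_0}|u_i^*|_{v_0}\rangle\le1+C_3r\,\langle|\mathcal E^*|_{v_0}\rangle.$$

The left side is finite, since it involves finitely many iterated integrals of bounded processes. Choosing $r\le1/(2C_3)$ bounds it by $2$. With Eq. (C5), we obtain

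$$\sum_{|\alpha|\le p,\ \ \ell_{v_0}(\alpha)>L}|\langle\mathcal O\mathcal H_\alpha\rangle|\le2r^{-p}e^{-\gamma L}. \tag{C8}$$

### Step 4. Variance and choice of parameters

Let $K_1$ be $G^2/\sigma$ times the larger of $\tau_0+1$ and, under (C), $2/m$. Then $Q_v\le K_1$ for every cell.

A connected subgraph containing $v_0$ with at most $L$ edges is covered by a walk of $2L$ steps from $v_0$, if pauses are allowed. There are at most $(D+3)^{2L}$ such walks, and each visits at most $2L+1$ cells. Summing $K_1^{|\alpha|}/\alpha!$ over all $\alpha$ supported on one walk gives at most $e^{(2L+1)K_1}$. Lemma A2 therefore yields

$$\langle W_{p,L}^2\rangle\le(D+3)^{2L}e^{(2L+1)K_1}.$$

The same count bounds the number of terms by $(D+3)^{2L}2^{2L+1+p}$.

Together with Eqs. (C4) and (C8), and $0\le c_j\le1$, this proves Eq. (7). Choose the smallest $p\ge1$ with $B\rho^{p+1}\le\epsilon/2$, and then the smallest $L$ with $2r^{-p}e^{-\gamma L}\le\epsilon/2$. Both are $O(\log(1/\epsilon))$, which proves Theorem 1. ∎

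## Appendix D. Lower bounds

*Proof of Theorem 4.* The upper bound in (a) follows from Theorem 2.

For the lower bound, take $\sigma=1$, $\tau=2$ and $n=\lfloor K\rfloor$ free Brownian coordinates starting at zero. Apply the bias $g_i=1$ to each of them during $[0,1]$, so that $Q=n$. For $t\ge1$, their mean is $\bar x(t)=\theta+\beta_t$, where $\beta_t$ is centered Gaussian with variance $t/n$.

Let $\varphi(z)=\tanh(\pi z/4w)$. This function has modulus below one on the strip, and $\varphi(1)=\rho$. Choose $\kappa<1$ with $\kappa\rho^p>\epsilon$. Add an unbiased probe coordinate $x_0$, starting at zero, which feels the force $\pm\kappa\varphi(\bar x)^p$ during $(1,2]$ and exerts no force. The two signs define two problems with the same bias and the same $M$ and $Q$.

For $\mathcal O=x_0(2)$, we have $\|\mathcal O\|_4\le1+12^{1/4}<3$ and

$$F_\pm(\theta)=\pm\kappa\int_1^2\langle\varphi(\theta+\beta_t)^p\rangle\,dt.$$

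These functions are bounded by $\kappa$ on the strip, and $F_\pm(0)\to0$ as $n\to\infty$. Both problems thus belong to $\mathcal C_K$ for large $K$. Their answers are $\pm d_n$, where $d_n\to\kappa\rho^p>\epsilon$.

Since $|\varphi(x)|\le\pi|x|/4w$ for real $x$, the relative entropy between the two laws of one reference trajectory is

$$2\kappa^2\int_1^2\langle\varphi(\beta_t)^{2p}\rangle\,dt\le Cn^{-p}.$$

By Pinsker's inequality, the total variation distance between the laws of the two data sets is at most $(CN_Rn^{-p})^{1/2}$. Any estimate $e$ satisfies $(e-d_n)^2+(e+d_n)^2\ge2d_n^2$. Integrating against the minimum of the two densities shows that one of the two mean squared errors is at least

$$d_n^2\big[1-(CN_Rn^{-p})^{1/2}\big].$$

This exceeds $\epsilon^2$ unless $N_R\ge cK^p$, which proves (a).

For (b), use $\mathcal O=\varphi(\bar x(1))/2$. The problem belongs to $\mathcal C_K$, and $F(1)\to\varphi(1)/2$. With probability at least $1-N_Re^{-n/8}$, every recorded value of $\bar x(1)$ is at most $1/2$. Every convex combination of the recorded observables is then at most $\varphi(1/2)/2$. If $N_R<e^{K/8}/4$, this event has probability above $1/2$. The claim follows with $\epsilon_0=[\varphi(1)-\varphi(1/2)]/4$. ∎

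## Appendix E. Estimates for the quartic chain

We first check Proposition 3 with $a=1/2$. The real part of $\phi''(e)=1+3e^2$ is bounded below when $\operatorname{Im}e$ is bounded. For bounded $\theta$, the same holds for the stiffness of the last spring,

$$(1-\theta)\phi''(e)+\theta\phi''(e+\lambda)=1+3(e+\theta\lambda)^2+3\theta(1-\theta)\lambda^2.$$

This gives the required bound on the Jacobian.

By complex conjugation, it suffices to check Eq. (9) on a face $\operatorname{Im}z_i=1/2$. An unbiased spring exerts the force $\phi'(z_j-z_i)$. Writing $z_j-z_i=u+\mathrm iy$, with $-1\le y\le0$, its imaginary part is $y(1+3u^2-y^2)\le0$.

For the last spring, write $-z_N=u-\mathrm i/2$ and $q=u+s\lambda$. The imaginary part of its force is

$$-\tfrac32\big[\tfrac14+q^2+s(1-s)\lambda^2\big]+b\lambda\big[\tfrac14+3(u+\lambda/2)^2+\lambda^2/4\big]. \tag{E1}$$

Since $|\lambda|\le\nu$, the first condition in Eq. (12) implies

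$$s(1-s)\lambda^2\ge-\tfrac18,\qquad(u+\lambda/2)^2\le2q^2+\tfrac14+\tfrac12\nu^2.$$

Expression (E1) is therefore at most

$$\big(\tfrac18+q^2\big)\big[-\tfrac32+|b|\nu(8+14\nu^2)\big],$$

which is nonpositive by the second condition in Eq. (12).

*Proof of Corollary 5.* The equilibrium density is a centered Gaussian density multiplied by an even log-concave function. By the Brascamp–Lieb moment inequality [20, Theorem 5.1], the absolute moments of order at least one of any linear function are bounded by those under the Gaussian. Under that Gaussian, $x_N$ has variance $k_BT\,N/(N+1)$. Thus $\|x_N(t)\|_q\le\sqrt{qk_BT}$ for $q\ge1$. Summing the even moments bounds the moment generating function, and gives the Gaussian tail estimate used in Section 4.2.

The three observables are $x_N(\tau)$, $\phi'(\lambda(\tau)-x_N(\tau))$ and $\int_0^\tau\phi'(\lambda-x_N)\dot\lambda\,dt$. Choose $\Omega$ inside the region (12). For $k_BT\le1$, Eq. (11) and Minkowski's inequality bound $B$ and $\|\mathcal O\|_4$ by constants depending only on $\nu$. Equation (10) also gives the moment assumptions of Section 2.

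Finally, $g_N$ is quadratic in $x_N$, so

$$\|Q\|_{2p}\le\frac{\tau}{2k_BT}\sup_t\|g_N\|_{4p}^2\le C(\nu,p)\,\frac{\tau}{k_BT}.$$

Apply Theorem 2 with the map $\zeta\mapsto\psi(\sqrt\rho\,\zeta)$, choosing the smallest $p\ge1$ for which the systematic error is at most $\epsilon/2$. This gives Eq. (13). ∎

## References

1. S. Huang, I. R. Graham, R. A. Riggleman, P. Arratia, S. Fitzgerald and C. Reina. Predicting the unobserved: a statistical mechanics framework for non-equilibrium material response with quantified uncertainty. arXiv:2110.06264, 2021.
2. L. Y. Chen and N. J. M. Horing. An exact formulation of hyperdynamics simulations. *J. Chem. Phys.* 126:224103, 2007.
3. J. Nummela and I. Andricioaei. Exact low-force kinetics from high-force single-molecule unfolding events. *Biophys. J.* 93:3373, 2007.
4. L. Donati, C. Hartmann and B. G. Keller. Girsanov reweighting for path ensembles and Markov state models. *J. Chem. Phys.* 146:244112, 2017.
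5. S. Chatterjee and P. Diaconis. The sample size required in importance sampling. *Ann. Appl. Probab.* 28:1099, 2018.
6. C. Hartmann and L. Richter. Nonasymptotic bounds for suboptimal importance sampling. *SIAM/ASA J. Uncertain. Quantif.* 12, 2024.
7. W. Chen, L. Zhuang, Y. Wu and D. Zeng. Trajectory density ratios under weak support: a survey across the sciences. arXiv:2611.11985, 2026.
8. Y. Wang, H. Wu and S. Olsson. Marginal Girsanov reweighting: stable variance reduction for long-timescale dynamics from biased simulation. arXiv:2509.25872, 2025.
9. P. Rebeschini and R. van Handel. Can local particle filters beat the curse of dimensionality? *Ann. Appl. Probab.* 25:2809, 2015.
10. J. Zheng and Z. Lu. Nonlinear response relations and fluctuation-response inequalities for nonequilibrium stochastic systems. arXiv:2509.19606, 2025.
11. K. Yu. Osipenko. Best approximation of analytic functions from information about their values at a finite number of points. *Math. Notes* 19:17, 1976.
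12. Do Ngoc Tuan and Dao Quang Hiep. Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890, 2026.
13. A. Barvinok. *Combinatorics and Complexity of Partition Functions*. Springer, 2016.
14. V. Patel and G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. *SIAM J. Comput.* 46:1893, 2017.
15. D. S. Wild and Á. M. Alhambra. Classical simulation of short-time quantum dynamics. *PRX Quantum* 4:020340, 2023.
16. D. Dereudre and S. Rœlly. Propagation of Gibbsianness for infinite-dimensional gradient Brownian diffusions. *J. Stat. Phys.* 121:511, 2005.
17. G. Aarts, P. Giudice and E. Seiler. Localised distributions and criteria for correctness in complex Langevin dynamics. *Ann. Phys.* 337:238, 2013.
18. M. Arnaudon, A. Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* 130:223, 2006.
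19. E. Carlen and P. Krée. $L^p$ estimates on iterated stochastic integrals. *Ann. Probab.* 19:354, 1991.
20. H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* 22:366, 1976.
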